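\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\fix}{\operatorname{fix}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\aff}{\operatorname{aff}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title{\textsf{Invariant non-degenerate hypersurfaces\\ in equivariant Ehrhart theory}}
\author{Claude}
\date{Autonomous unpublished manuscript}
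\maketitle

\begin{abstract}
Stapledon conjectured that the equivariant $H^*$-series of a lattice polytope detects whether its toric variety has an invariant non-degenerate hypersurface. This is known to be false. We find the condition that does decide the question, for every finite group and every polytope with sufficiently long edges. For such polytopes we deduce a corrected conjecture for a class of groups containing all cyclic groups and all $p$-groups. We also prove the original conjecture for every permutation group and every polarization of the permutahedral variety whose edges have length at least $6$.
\end{abstract}

\section{Introduction}

When a finite group $G$ acts on a lattice polytope $P$, it permutes the lattice points of every dilate of $P$. Stapledon \cite{Sta11} collected these permutation characters into a series $H^*[z]$ of virtual characters, which refines the $h^*$-polynomial. He proved that each of the following conditions implies the next, and conjectured that all three are equivalent \cite[Conjecture 12.1]{Sta11}.
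\begin{enumerate}[(i)]
\item The toric variety of $P$ has a $G$-invariant non-degenerate hypersurface.
\item The series $H^*[z]$ is effective: its coefficients are characters.
\item The series $H^*[z]$ is a polynomial.
\end{enumerate}
Condition (i) is the one that matters in geometric applications such as mirror symmetry, where $H^*[z]$ describes the action of $G$ on the cohomology of the hypersurface.

Ardila, Supina and Vindas-Mel\'endez \cite{ASV} verified the conjecture for the permutahedron $\Pi_n$ under the full symmetric group, where the three conditions hold exactly when $n\le 3$. Elia, Kim and Supina \cite{EKS} treated further families. In general both converses fail. Santos and Stapledon showed that (ii) does not imply (i) \cite[Theorem 1.2]{EKS}, and Clarke \cite{Clarke} recently showed that (iii) does not imply (ii).

This leaves the question behind the conjecture: which symmetric polytopes satisfy (i), and how much of the answer is visible in lattice point counts? We answer the first part for all finite groups, once the edges of $P$ are long enough. We then identify two large settings in which lattice point counts give the whole answer.

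\subsection{A criterion for invariant hypersurfaces}

Place the $d$-dimensional polytope $P$ at height $1$ in a lattice $\Lambda$ of rank $d+1$. Then $G$ acts linearly on $\Lambda$ and preserves the height $\hgt:\Lambda\to\Z$. Faces are nonempty, and $P$ is one of them. For a face $F$, let $G_F$ be its stabilizer and write
\[
\Lambda_F=\Lambda\cap\operatorname{span}F,\qquad V_F=\Lambda_F\otimes\C,\qquad T_F=\Hom(\Lambda_F,\C^*).
\]
Let $H\le G_F$ and let $\chi:H\to\C^*$ be a homomorphism. Write $V_F^\chi=\{w: hw=\chi(h)w\text{ for all }h\in H\}$, and write $V_F^H$ for the fixed subspace. We say that $\chi$ \emph{occurs on $F$} if some $x\in T_F$ satisfies
\begin{equation}\label{eq:occur}
x(hm)=\chi(h)^{\hgt m}\,x(m)\qquad\text{for all }h\in H,\ m\in\Lambda_F .
\end{equation}
This can be decided by integer linear algebra; see Lemma~\ref{lem:occur}.

\begin{definition}
The polytope $P$ is \emph{unobstructed} if
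\begin{equation}\label{eq:star}
\dim V_F^\chi\ \ge\ \dim V_F^H
\end{equation}
for every face $F$, every subgroup $H\le G_F$, and every character $\chi$ of $H$ that occurs on $F$.
\end{definition}

\begin{theorem}\label{thm:criterion}
Let a finite group $G$ act on a $d$-dimensional lattice polytope $P$. If $P$ has a $G$-invariant non-degenerate hypersurface, then $P$ is unobstructed. The converse holds if every edge of $P$ has lattice length greater than $2d|G|$.
\end{theorem}

The theorem describes all large dilates of an arbitrary polytope. For $k>2d|G|$, the dilate $kP$ satisfies (i) if and only if $\gcd(k,|G|)\,P$ is unobstructed (Corollary~\ref{cor:dilates}).

The closest earlier results are the following. Stapledon proved that $kP$ satisfies (i) whenever $|G|$ divides $k$ \cite[Theorems 1.4 and 1.5]{Sta23}. For groups of order two and arbitrary $P$, Clarke \cite{Clarke} characterized a weaker property, the existence of a suitable invariant linear system of parameters. His criterion is also an inequality between eigenspace dimensions at the faces. Cyclic and abelian symmetries of smooth hypersurfaces in projective space were studied in \cite{GL,Zheng}. Our dimension count along the base locus follows the familiar pattern of quasismoothness criteria for weighted hypersurfaces \cite{IF}.

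\subsection{Stapledon's conjecture, face by face}

Each face $F$ has its own series $H^*_F[z]$ for the group $G_F$. We show that polynomiality of all these series is exactly the inequality \eqref{eq:star} for \emph{cyclic} subgroups $H$. For many groups the cyclic subgroups suffice. Consider the following property of $G$.
\begin{itemize}
\item[(Z)] If $g\in G$ has prime order $p$, then the elements of order prime to $p$ that commute with $g$ form a cyclic group.
\end{itemize}
All cyclic groups, $p$-groups and dihedral groups satisfy (Z), and so does $S_n$ for $n\le5$.

\begin{theorem}\label{thm:faces}
Suppose that $G$ satisfies {\rm(Z)} and that every edge of $P$ has length greater than $2d|G|$. The following are equivalent.
\begin{enumerate}[(a)]
\item $P$ has a $G$-invariant non-degenerate hypersurface.
\item $H^*_F[z]$ is effective for every face $F$.
\item $H^*_F[z]$ is a polynomial for every face $F$.
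\end{enumerate}
\end{theorem}

Examples~\ref{ex:faces} and \ref{ex:group} show that one cannot omit the proper faces, or the hypothesis on $G$.

\subsection{The permutahedral variety}

On the permutahedral variety both of those restrictions disappear, and the bound on the edges becomes an absolute constant. The polarizations of this variety are the polytopes
\[
P_\rho=\{y\in\R^n:\ y([n])=\rho([n]),\ \ y(A)\le\rho(A)\text{ for all }A\subseteq[n]\},
\]
where $y(A)=\sum_{i\in A}y_i$ and $\rho:2^{[n]}\to\Z$ is strictly submodular with $\rho(\emptyset)=0$. Let $G\le S_n$ be any group preserving $\rho$, and let $\fix(g)$ be the number of fixed points of $g$. The relevant condition is a list of congruences.
\begin{itemize}
\item[(C)] Let $g\in G$, and let $[n]=A\sqcup B\sqcup A'$ be a partition into $g$-stable sets with $B\neq\emptyset$. If $\fix(g)$ exceeds the number of nonempty sets among $A$ and $A'$, then the greatest common divisor of the cycle lengths of $g$ on $B$ divides $\rho(A\cup B)-\rho(A)$.
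\end{itemize}

\begin{theorem}\label{thm:perm}
Let $\rho$ be as above and let $G\le S_n$ preserve $\rho$.
\begin{enumerate}[(a)]
\item The series $H^*[z]$ of $P_\rho$ is a polynomial if and only if {\rm(C)} holds.
\item If every edge of $P_\rho$ has length at least $6$, then {\rm(i)}, {\rm(ii)}, {\rm(iii)} and {\rm(C)} are equivalent.
\end{enumerate}
\end{theorem}

We stress what is not proved. The necessity in Theorem~\ref{thm:criterion} and part (a) of Theorem~\ref{thm:perm} hold without restriction on the edges, but our existence results need the stated bounds. We do not characterize (i) or (ii) for polytopes with short edges.

\subsection{Examples}

\begin{example}\label{ex:square}
Let $k$ be odd and reflect the square $[0,k]^2$ by $(u,v)\mapsto(k-u,v)$. The sign character occurs, through the point $x=(-1)^u$. Its eigenspace has dimension $1$, while the fixed space has dimension $2$. So the square is obstructed.

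A transposition acts in this way on a square face of $\Pi_n$ when $n\ge4$. Correspondingly, for $\Pi_n$ and $G=S_n$, condition (C) fails for $n\geq4$ with $g=(12)$, $A=\emptyset$ and $B=\{1,2\}$. It holds for $n\le3$. This recovers the polynomiality criterion of \cite{ASV}.

At the other extreme, (C) holds for every invariant $\rho$ if no nontrivial element of $G$ fixes two points. This covers all regular and all Frobenius permutation groups.
\end{example}

\begin{example}\label{ex:faces}
Let $Q$ be the pyramid over $[-1,1]^2\times\{0\}$ with apex $(0,0,1)$. For odd $k$, let $P=[0,k]^2\times kQ$ carry the involution
\[
(u,v,w_1,w_2,w_3)\mapsto(k-u,v,-w_1,-w_2,w_3).
\]
The fixed polytope is a half-integral polygon, and both eigenspaces in $V_P$ have dimension $3$. Hence $H^*[z]$ is a polynomial. However, the face over the apex is the square of Example~\ref{ex:square}. So (i) fails for every odd $k$.
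\end{example}

\begin{example}\label{ex:group}
Let $G=\langle\iota\rangle\times K$, where $\iota$ has order $2$ and $K=(\Z/3)^2$. Let $Q\subset\R^8$ be a product of four hexagons, each the convex hull of the roots of $A_2$. Let $K$ rotate the four hexagons through its four quotients of order $3$. For odd $k$ put $P=[0,k]^2\times kQ$, with $K$ acting on the last factor and $\iota(u,v,w)=(k-u,v,-w)$.

Every face stable under an element of $K$ contains a lattice point fixed by that element. Now let $g=\iota\kappa$ with $\kappa\in K$. A $g$-stable face has the form $[0,k]\times J\times kQ$, where $J$ is a face of $[0,k]$. Only the trivial and sign characters of $\langle g\rangle$ occur on it. The eigenvalue $1$ of $g$ has multiplicity at most $2$. The eigenvalue $-1$ has multiplicity at least $3$, because $\kappa$ fixes one of the hexagons pointwise. So \eqref{eq:star} holds for all cyclic subgroups, and by Proposition~\ref{prop:cyclic} every $H_F^*[z]$ is a polynomial.

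On the other hand, the sign character $\varepsilon$ of $G$ occurs on $P$, and $\dim V_P^\varepsilon=1<2=\dim V_P^G$. So (i) fails for every odd $k$.
\end{example}

\subsection{Organization}

Section~\ref{sec:prelim} fixes notation and recalls the results we use. Theorem~\ref{thm:criterion} is proved in Section~\ref{sec:criterion}, and Theorem~\ref{thm:faces} in Section~\ref{sec:faces}. Section~\ref{sec:perm} treats the permutahedral variety and proves Theorem~\ref{thm:perm}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Non-degenerate hypersurfaces}

Let $f=\sum_{m\in P\cap\Lambda}a_mx^m$. For a face $F$ and a point $x\in T_F$, put
\[
D_Ff(x)=\sum_{m\in F\cap\Lambda}a_m\,x(m)\,m\ \in V_F.
\]
This vector records the value and the logarithmic derivatives of the restriction of $f$ to $F$. The polynomial $f$ is \emph{non-degenerate} if $D_Ff$ has no zero on $T_F$, for every face $F$. As in \cite{ASV,Sta23}, an \emph{invariant non-degenerate hypersurface} is the zero set of a non-degenerate $f$ with $a_{gm}=a_m$ for all $g\in G$.

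Scalars act on $T_F$ by $(cx)(m)=c^{\hgt m}x(m)$, and $D_Ff(cx)=cD_Ff(x)$. The quotient $U_F=T_F/\C^*$ is the torus whose character lattice $M_F$ is the height zero part of $\Lambda_F$. For $g\in G_F$ we have
\begin{equation}\label{eq:equiv}
D_F(gf)(x)=g\cdot D_Ff(x\circ g).
\end{equation}
In particular, if $f$ is invariant and $x$ satisfies \eqref{eq:occur}, then
\begin{equation}\label{eq:eigen}
D_Ff(x)\in V_F^{\chi^{-1}}.
\end{equation}
Since $V_F$ is defined over $\Q$, the spaces $V_F^{\chi}$ and $V_F^{\chi^{-1}}$ have the same dimension.

\subsection{Fixed polytopes and the $H^*$-series}

For $g\in G_F$, let $F^g$ be the polytope of points of $F$ fixed by $g$. It is the image of $F$ under averaging over $\langle g\rangle$, so $|G|F^g$ is a lattice polytope. Its dimension is $\dim V_F^{\langle g\rangle}-1$. Let $L_{F^g}(t)$ count the lattice points of $tF^g$. By definition,
\[
H^*_F[z](g)=\det(I-zg\mid V_F)\sum_{t\ge0}L_{F^g}(t)z^t,\qquad H^*[z]=H_P^*[z].
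\]
Ehrhart's theorem gives $L_{F^g}(t)=\sum_\zeta p_\zeta(t)\zeta^t$, where $\zeta$ runs over the $|G|$-th roots of unity and each $p_\zeta$ is a polynomial. When $p_\zeta\ne0$, the Ehrhart series has a pole of order $1+\deg p_\zeta$ at $z=\zeta^{-1}$. The pole at $z=1$ has order $\dim F^g+1$.

The \emph{index} $\ind(F^g)$ is the least positive height of a $g$-fixed element of $\Lambda_F$. It divides the order of $g$. It equals $1$ exactly when $g$ fixes a lattice point of $\aff F$.

\begin{theorem}[{\cite[Theorem 7.7]{Sta11}, \cite[Theorem 1.1]{Sta23}}]\label{thm:sta}
For every finite group acting on a lattice polytope, {\rm(i)} implies {\rm(ii)}, and {\rm(ii)} implies {\rm(iii)}.
\end{theorem}

The restriction of an invariant non-degenerate polynomial to $F$ is $G_F$-invariant and non-degenerate. So (i) makes every $H_F^*[z]$ effective.

\subsection{Polarizations of the permutahedral variety}\label{sec:gp}

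We use standard facts about submodular functions; see \cite{Fujishige,Postnikov}. The edge lengths of $P_\rho$ are the numbers
\[
\rho(A\cup i)+\rho(A\cup j)-\rho(A\cup\{i,j\})-\rho(A),\qquad i\neq j,\quad i,j\notin A,
\]
and strict submodularity says that they are positive. The faces of $P_\rho$ correspond bijectively to the ordered partitions $(B_1,\dots,B_k)$ of $[n]$. The affine span of such a face is given by
\begin{equation}\label{eq:ri}
y(B_i)=r_i:=\rho(B_1\cup\dots\cup B_i)-\rho(B_1\cup\dots\cup B_{i-1}),\qquad 1\le i\le k.
\end{equation}
Inclusion of faces corresponds to refinement of ordered partitions. At the vertex given by an ordering $w$, the primitive edge directions are $e_{w(i+1)}-e_{w(i)}$.

A permutation $g\in G$ stabilizes a face if and only if it preserves each block. In that case
\begin{equation}\label{eq:trace}
\tr(g\mid V_F)=\fix(g)-(k-1).
\end{equation}
For $F=P_\rho$, the space $V_F$ is isomorphic to the permutation representation $\C^n$.

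\section{Invariant hypersurfaces: the general case}\label{sec:criterion}

We first describe the characters that occur on a face.

\begin{lemma}\label{lem:occur}
Let $H\le G_F$ and let $\chi:H\to\C^*$ be a character.
\begin{enumerate}[(a)]
\item $\chi$ occurs on $F$ if and only if $\prod_i\chi(h_i)^{\hgt m_i}=1$ whenever $\sum_i(h_im_i-m_i)=0$ with $h_i\in H$ and $m_i\in\Lambda_F$. The characters that occur form a group.
\item If $H=\langle g\rangle$, then $\chi$ occurs on $F$ if and only if $\chi(g)^{\ind(F^g)}=1$.
\item The characters that occur on $kF$ are the $k$-th powers of those that occur on $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Equation \eqref{eq:occur} prescribes $x$ on the elements $hm-m$. The condition in (a) says that this prescription defines a homomorphism on the subgroup they generate. Such a homomorphism extends to $\Lambda_F$, because $\C^*$ is divisible. The condition is preserved by products and inverses of characters.

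For (b), it suffices to impose \eqref{eq:occur} for $h=g$. The rule $gm-m\mapsto\chi(g)^{\hgt m}$ is well defined exactly when $\chi(g)^{\hgt m}=1$ for all fixed $m$.

For (c), the lattice of $kF$ is $\Lambda'=\{m\in\Lambda_F: k\mid\hgt m\}$, with height $\hgt/k$. Restricting $x$ to $\Lambda'$ turns $\chi$ into $\chi^k$. Conversely, suppose that $x\in\Hom(\Lambda',\C^*)$ exhibits the character $\psi$, and extend $x$ to $\Lambda_F$. The homomorphism $m\mapsto x(hm)/x(m)$ is trivial in height zero, so it equals $\chi(h)^{\hgt m}$ for some scalar $\chi(h)$. Then $\chi$ is a character and $\chi^k=\psi$.
\end{proof}

\subsection{The obstruction}

\begin{proposition}\label{prop:nec}
If $P$ has an invariant non-degenerate hypersurface, then $P$ is unobstructed.
\end{proposition}

\begin{proof}
Let $f$ be invariant and non-degenerate, and let $x\in T_F$ satisfy \eqref{eq:occur}. Let $S$ be the identity component of the group of $H$-fixed points of $T_F$. It contains the scalars and has dimension $\dim V_F^H$. Every point of the coset $xS$ satisfies \eqref{eq:occur}.

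The affine toric variety $X=\operatorname{Spec}\C[\R_{\ge0}F\cap\Lambda_F]$ is the union of its apex and the tori $T_{F'}$, for the faces $F'\subseteq F$. The map $D_Ff$ extends to a morphism $X\to V_F$ that equals $D_{F'}f$ on $T_{F'}$. By non-degeneracy, this morphism vanishes only at the apex.

Let $Y$ be the closure of $xS$ in $X$. It is irreducible of dimension $\dim V_F^H$, and it contains the apex because it is stable under scalars. By \eqref{eq:eigen}, our morphism sends $Y$ into $V_F^{\chi^{-1}}$. The fiber over $0$ is a single point. The theorem on fiber dimensions now gives $\dim Y\le\dim V_F^{\chi^{-1}}$, which is \eqref{eq:star}.
\end{proof}

\subsection{Constructing hypersurfaces}

Let $O\subset U_F$ be a finite set, with ideal $I\subset\C[M_F]$. Let $E$ be a set of lattice points of $\aff F$, and choose any lattice point $m_0\in\aff F$. We say that $E$ \emph{interpolates} $O$ if the monomials $x^{m-m_0}$, for $m\in E$, span $\C[M_F]/I^2$. This property does not depend on $m_0$, and it is preserved by lattice translations of $E$.

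When $E\subseteq F$, it has the following meaning. Choose one point $x\in T_F$ above each point of $O$. Then the vectors $D_Fs(x)$ can be prescribed arbitrarily, using a polynomial $s$ supported on $E$.

\begin{definition}
A face $F$ is \emph{rich} if there is a set $E\subseteq F\cap\Lambda$ that interpolates every $G_F$-orbit in $U_F$ and satisfies $gE\cap F=\emptyset$ for all $g\notin G_F$.
\end{definition}

\begin{proposition}\label{prop:suff}
If $P$ is unobstructed and all its faces are rich, then a general invariant polynomial supported on $P$ is non-degenerate.
\end{proposition}

\begin{proof}
Let $W$ be the vector space of invariant polynomials supported on $P$. Fix a face $F$. For $x\in T_F$, let $H\le G_F$ be the stabilizer of the image $[x]\in U_F$. Then $x$ satisfies \eqref{eq:occur} for a unique character $\chi$ of $H$. We call $(H,\chi)$ the type of $x$.

We claim that the linear map $f\mapsto D_Ff(x)$ sends $W$ onto $V_F^{\chi^{-1}}$. Its image lies in that space by \eqref{eq:eigen}. Given $w\in V_F^{\chi^{-1}}$, choose $s$ supported on $E$ such that $D_Fs(x)=w$ and $D_Fs$ vanishes above all other points of the orbit of $[x]$. Put $f=\sum_{g\in G}gs$. The terms with $g\notin G_F$ have no support on $F$. By \eqref{eq:equiv}, the terms with $g\in G_F\setminus H$ contribute $0$ to $D_Ff(x)$. Each $g\in H$ contributes $g\cdot\chi(g)w=w$. So $D_Ff(x)=|H|w$, which proves the claim.

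The points of type $(H,\chi)$ form a locally closed set. This set is stable under scalars and lies in one coset of the group of $H$-fixed points of $T_F$. Hence its image in $U_F$ has dimension at most $\dim V_F^H-1$. By the claim, the pairs $(f,[x])$ with $x$ of this type and $D_Ff(x)=0$ form a set of dimension at most
\[
\dim W-\dim V_F^{\chi}+\dim V_F^H-1 .
\]
By \eqref{eq:star} this is less than $\dim W$, so a general $f\in W$ belongs to no such pair. There are finitely many faces and types, and the result follows.
\end{proof}

\begin{lemma}\label{lem:long}
If every edge of $P$ has length greater than $2d|G|$, then every face of $P$ is rich.
\end{lemma}

\begin{proof}
For a vertex $v$, take $E=\{v\}$. Now let $F$ have dimension $r\ge1$. Choose a vertex $v$ of $F$ and linearly independent primitive directions $u_1,\dots,u_r$ of edges of $F$ at $v$. By the Hermite normal form, $M_F$ has a basis $b_j=\sum_{i\le j}c_{ij}u_i$ with $0\le c_{ij}\le1$. Let
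\[
E=\Big\{v+\sum_iu_i+\sum_jn_jb_j\ :\ n_j\in\Z_{\ge0},\ \sum_jn_j\le2|G|-1\Big\}.
\]
Each point of $E$ has the form $v+\sum\lambda_iu_i$ with $\lambda_i\ge1$ and $\sum\lambda_i\le2r|G|$. So $E$ lies in the relative interior of $F$. It follows that $gE\cap F=\emptyset$ for $g\notin G_F$.

In the coordinates $x^{b_1},\dots,x^{b_r}$ on $U_F$, the set $E$ supplies all polynomials of degree at most $2|G|-1$. These interpolate any set of at most $|G|$ points. Indeed, fix one of the points. For each other point choose an affine function that vanishes there but not at the fixed point. The product of the squares of these functions, times an arbitrary affine function, has an arbitrary first-order expansion at the fixed point and vanishes to second order at the others.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Combine Propositions~\ref{prop:nec} and \ref{prop:suff} with Lemma~\ref{lem:long}.
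\end{proof}

\begin{corollary}\label{cor:dilates}
Let $P$ be any $G$-invariant lattice polytope and let $k>2d|G|$. Then $kP$ has an invariant non-degenerate hypersurface if and only if $\gcd(k,|G|)\,P$ is unobstructed.
\end{corollary}

\begin{proof}
Dilation does not change the representations $V_F$. In a group of characters of $H\le G$, the $k$-th powers are the same as the $\gcd(k,|G|)$-th powers. Now apply Lemma~\ref{lem:occur}(c) and Theorem~\ref{thm:criterion}.
\end{proof}

\section{The $H^*$-series of the faces}\label{sec:faces}

The results of this section hold with no assumption on the edges, until the final proof.

\begin{proposition}\label{prop:cyclic}
The series $H^*_F[z]$ is a polynomial for every face $F$ if and only if \eqref{eq:star} holds for every face $F$, every cyclic subgroup $H\le G_F$, and every character of $H$ that occurs on $F$. In particular, if $P$ is unobstructed then $H^*[z]$ is a polynomial.
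\end{proposition}

\begin{proof}
Let $g\in G_F$, and put $N=\ind(F^g)$ and $r=\dim V_F^{\langle g\rangle}$. Since $L_{F^g}(t)=0$ unless $N\mid t$, the Ehrhart series of $F^g$ is a function of $z^N$. It has a pole of order $r$ at $1$, and hence at every $N$-th root of unity. If $H^*_F[z](g)$ is a polynomial, each $N$-th root of unity must therefore be an eigenvalue of $g$ on $V_F$ of multiplicity at least $r$. By Lemma~\ref{lem:occur}(b), this is \eqref{eq:star} for $H=\langle g\rangle$.

Conversely, assume \eqref{eq:star} for cyclic subgroups, and let $g\in G_F$. Then $P$ is unobstructed for the group $\langle g\rangle$. Choose $k>2d|G|$ with $k\equiv1\pmod{|G|}$. By Corollary~\ref{cor:dilates}, $kP$ has a $\langle g\rangle$-invariant non-degenerate hypersurface. So $H^*_{kF}[z](g)$ is a polynomial by Theorem~\ref{thm:sta}.

If $L_{F^g}(t)=\sum_\zeta p_\zeta(t)\zeta^t$, then $L_{kF^g}(t)=\sum_\zeta p_\zeta(kt)\zeta^t$. Thus the two Ehrhart series have the same poles, with the same orders. They are multiplied by the same determinant, so $H_F^*[z](g)$ is a polynomial too.
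\end{proof}

To pass from cyclic subgroups to arbitrary ones we use traces. Since the character of $V_F$ is real,
\begin{equation}\label{eq:avg}
|H|\big(\dim V_F^\chi-\dim V_F^H\big)=\sum_{h\in H}\tr(h\mid V_F)\big(\operatorname{Re}\chi(h)-1\big).
\end{equation}
Suppose that $\chi$ occurs on $F$ and $\chi(h)\ne1$. Then $\ind(F^h)>1$ by Lemma~\ref{lem:occur}(b). This proves the following criterion.

\begin{lemma}\label{lem:trace}
Suppose that $\tr(g\mid V_F)\le0$ whenever $g\in G_F$ and $\ind(F^g)>1$. Then $P$ is unobstructed.
\end{lemma}

For elements of prime power order, this inequality follows from polynomiality.

\begin{lemma}\label{lem:pp}
Suppose that every $H_F^*[z]$ is a polynomial. If $g\in G_F$ has prime power order and $\ind(F^g)>1$, then $\tr(g\mid V_F)\le0$.
\end{lemma}

\begin{proof}
Let the order of $g$ be a power of $p$. Then $p$ divides $\ind(F^g)$. Let $a_1$ be the multiplicity of the eigenvalue $1$, and let $a_p$ be the common multiplicity of the primitive $p$-th roots of unity. Proposition~\ref{prop:cyclic} and Lemma~\ref{lem:occur}(b) give $a_p\ge a_1$. The primitive $p^j$-th roots of unity sum to $-1$ for $j=1$, and to $0$ for $j\ge2$. So the trace is $a_1-a_p\le0$.
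\end{proof}

Call an element, or a cyclic group, \emph{mixed} if at least two primes divide its order.

\begin{lemma}\label{lem:Z}
If a group $H$ satisfies {\rm(Z)}, then any two distinct mixed maximal cyclic subgroups of $H$ intersect trivially.
\end{lemma}

\begin{proof}
Let $h$ be mixed, so that it has powers of distinct prime orders $p$ and $q$. By (Z), the elements of order prime to $p$ in the centralizer $Z(h)$ form a cyclic group. The same holds for $q$. So every Sylow subgroup of $Z(h)$ is cyclic and normal, and $Z(h)$ is cyclic. Hence $Z(h)$ is the only maximal cyclic subgroup containing $h$.

Suppose that two mixed maximal cyclic subgroups $C$ and $C'$ share an element $g$ of prime order $p$. Choose nontrivial $a\in C$ and $b\in C'$ of order prime to $p$. They commute by (Z). So $ga$ and $gb$ are commuting mixed elements, and $gb\in Z(ga)=C$. Therefore $C=Z(gb)=C'$.
\end{proof}

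\begin{proposition}\label{prop:Z}
If $G$ satisfies {\rm(Z)}, then $P$ is unobstructed if and only if every $H_F^*[z]$ is a polynomial.
\end{proposition}

\begin{proof}
One direction is contained in Proposition~\ref{prop:cyclic}. For the other, let $\chi$ be a character of $H\le G_F$ that occurs on $F$. The subgroup $H$ inherits (Z), so Lemma~\ref{lem:Z} applies to it. We split the sum in \eqref{eq:avg}, in which the identity contributes $0$.

Each mixed maximal cyclic subgroup $C$ contributes $|C|(\dim V_F^{\chi|_C}-\dim V_F^C)$. This is nonnegative by Proposition~\ref{prop:cyclic}. Each remaining element $h$ has prime power order. Its term is zero if $\chi(h)=1$, and is nonnegative by Lemma~\ref{lem:pp} otherwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:faces}]
Theorem~\ref{thm:sta} gives (a)$\Rightarrow$(b)$\Rightarrow$(c). Proposition~\ref{prop:Z} and Theorem~\ref{thm:criterion} give (c)$\Rightarrow$(a).
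\end{proof}

\section{The permutahedral variety}\label{sec:perm}

Throughout this section $P=P_\rho$, where $\rho$ is strictly submodular and invariant under $G\le S_n$.

\subsection{Polynomiality of $H^*[z]$}

\begin{lemma}\label{lem:C}
If {\rm(C)} holds, then $P$ is unobstructed.
\end{lemma}

\begin{proof}
Let $g$ stabilize the face $F$ given by $(B_1,\dots,B_k)$, and suppose that $\ind(F^g)>1$. Then the equations \eqref{eq:ri} have no $g$-fixed integer solution. So for some $i$, the gcd of the cycle lengths of $g$ on $B_i$ does not divide $r_i$. Apply (C) with $B=B_i$, with $A$ the union of the earlier blocks, and with $A'$ the union of the later ones. It gives $\fix(g)\le k-1$. Now use \eqref{eq:trace} and Lemma~\ref{lem:trace}.
\end{proof}

For the converse we must show that an obstructed face creates a pole of $H^*[z]$ itself. Different faces contribute complex numbers to the same pole, and we have to rule out cancellation. We begin by computing these contributions. Volumes are normalized so that a primitive lattice parallelotope has volume $1$.

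\begin{lemma}\label{lem:brion}
Let $Q\subset\R^m$ be the polytope of a strictly submodular integer function on $2^{[m]}$, and let $\omega\in(\C^*)^m$. For $t\ge1$,
\[
\sum_{y\in tQ\cap\Z^m}\omega^y=\sum_\pi\Big(\prod_{i=1}^k\eta_i^{\,r_i}\Big)^t q_\pi(t).
\]
The sum is over the ordered partitions $\pi=(B_1,\dots,B_k)$ of $[m]$ such that $\omega$ has a constant value $\eta_i$ on each $B_i$ and $\eta_i\ne\eta_{i+1}$. The $r_i$ are as in \eqref{eq:ri}. Each $q_\pi$ is a polynomial of degree $m-k$, with leading coefficient
\[
\vol(Q_\pi)\prod_{i=1}^{k-1}\frac1{1-\eta_{i+1}/\eta_i},
\]
where $Q_\pi$ is the face of $Q$ given by $\pi$.
\end{lemma}

\begin{proof}
Brion's theorem \cite{Brion} gives the identity of rational functions
\[
\sum_{y\in tQ\cap\Z^m}u^y=\sum_{w\in S_m}\frac{u^{tv_w}}{\prod_{i=1}^{m-1}\big(1-u_{w(i+1)}/u_{w(i)}\big)},
\]
where $v_w$ is the vertex given by the ordering $w$. Substitute $u_j=\omega_je^{\epsilon\xi_j}$ with $\xi$ generic, and take the constant term in $\epsilon$.

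Cutting $w$ wherever the value of $\omega$ changes produces one of the partitions $\pi$. The orderings that produce $\pi$ are exactly those of the vertices of $Q_\pi$. At each such vertex $v$ we have $\omega^v=\prod\eta_i^{r_i}$. The term of $v$ has a pole of order $D=m-k$ in $\epsilon$. Its constant term is $\omega^{tv}$ times a polynomial in $t$ of degree at most $D$, whose coefficient of $t^D$ is
\[
\frac{\langle\xi,v\rangle^D}{D!\prod_e(-\langle\xi,e\rangle)}\ \prod_{i=1}^{k-1}\frac1{1-\eta_{i+1}/\eta_i}.
\]
Here $e$ runs over the primitive edge directions of $Q_\pi$ at $v$. The first factors sum to $\vol(Q_\pi)$. Indeed, the same computation for $Q_\pi$ with $\omega=1$ identifies their sum with the leading coefficient of the Ehrhart polynomial of $Q_\pi$.
\end{proof}

\begin{proposition}\label{prop:pole}
If {\rm(C)} fails, then $H^*[z]$ is not a polynomial.
\end{proposition}

\begin{proof}
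Suppose that $g,A,B,A'$ violate (C). For some prime $p$, every cycle length of $g$ on $B$ is divisible by a power of $p$ that does not divide $\rho(A\cup B)-\rho(A)$. Let $\sigma\in\langle g\rangle$ be the $p$-part of $g$. Its cycle lengths are the $p$-parts of those of $g$, and $\fix(\sigma)\ge\fix(g)$. So $\sigma$ also violates (C). Let its cycles have lengths $\ell_1,\dots,\ell_m$, all powers of $p$, and put $b=\fix(\sigma)\ge1$.

Summing the coordinates over each cycle maps $P^\sigma$ bijectively onto the image $Q\subset\R^m$ of $P$. This $Q$ is the polytope of the strictly submodular function obtained by restricting $\rho$ to unions of cycles. The lattice points of $tP^\sigma$ correspond to those $y\in tQ\cap\Z^m$ with $\ell_j\mid y_j$ for all $j$. Writing $\mu_N$ for the group of $N$-th roots of unity, we obtain
\begin{equation}\label{eq:fourier}
L_{P^\sigma}(t)=\frac1{\ell_1\cdots\ell_m}\sum_{\omega\in\mu_{\ell_1}\times\dots\times\mu_{\ell_m}}\ \sum_{y\in tQ\cap\Z^m}\omega^y.
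\end{equation}

Fix a primitive $p$-th root of unity $\zeta$. For an ordered partition $\pi=(B_1,\dots,B_k)$ of $[m]$, let $N_i=\gcd(\ell_j:j\in B_i)$. Call the block $B_i$ \emph{bad} if $N_i\nmid r_i$. Put
\[
\Omega(\pi)=\Big\{\eta\in\mu_{N_1}\times\dots\times\mu_{N_k}:\ \prod_i\eta_i^{r_i}=\zeta\Big\}.
\]
Since the $N_i$ are powers of $p$, this set is nonempty exactly when $\pi$ has a bad block.

From now on, let $k$ be the least number of blocks in an ordered partition with a bad block. The violation of (C) gives $k\le3$ and $k\le b$. We have $k\ge2$, because a block containing a fixed point has $N_i=1$. If $\pi$ has $k$ blocks and $\eta\in\Omega(\pi)$, then $\eta_i\neq\eta_{i+1}$ for all $i$. Otherwise, merging the two blocks would contradict the minimality of $k$.

By \eqref{eq:fourier} and Lemma~\ref{lem:brion}, the coefficient $p_\zeta(t)$ of $\zeta^t$ in $L_{P^\sigma}(t)$ has degree at most $m-k$. Its coefficient of $t^{m-k}$ is
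\[
\frac1{\ell_1\cdots\ell_m}\sum_\pi\vol(Q_\pi)\,c(\pi),\qquad 
c(\pi)=\sum_{\eta\in\Omega(\pi)}\ \prod_{i=1}^{k-1}\frac1{1-\eta_{i+1}/\eta_i},
\]
where $\pi$ runs over the ordered partitions that have $k$ blocks, one of them bad. We claim that every $c(\pi)$ has positive real part.

\medskip\noindent\emph{Case $k=2$.} Each term has the form $1/(1-\theta)$ with $|\theta|=1$ and $\theta\ne1$. Its real part is $1/2$.

\medskip\noindent\emph{Case $k=3$.} Neither $(B_1,B_2\cup B_3)$ nor $(B_1\cup B_2,B_3)$ has a bad block. So the bad block of $\pi$ is $B_2$, and the fixed points lie in $B_1\cup B_3$. Suppose that $N_3=1$. The case $N_1=1$ is the same computation with complex conjugates.

Put $q=N_1$. We have $q\mid r_1$ and $\min(q,N_2)\mid r_1+r_2$, so $\min(q,N_2)\mid r_2$. As $N_2\nmid r_2$, it follows that $q<N_2$ and $q\mid r_2$. Therefore
\[
\Omega(\pi)=\mu_q\times\Theta\times\{1\},\qquad\Theta=\{\theta\in\mu_{N_2}:\theta^{r_2}=\zeta\}.
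\]
The set $\Theta$ is a union of cosets of $\mu_q$, and $\theta^q\ne1$ for $\theta\in\Theta$. We use the identity $\sum_{\nu\in\mu_q}(1-\nu\theta)^{-1}=q/(1-\theta^q)$ twice, first to sum over $\eta_1$ and then to sum over each coset. This gives
\[
c(\pi)=\sum_{\theta\in\Theta}\frac{q}{(1-\theta^q)(1-\theta^{-1})}
=\sum_{\theta\in\Theta/\mu_q}\frac{q^2}{|1-\theta^q|^2}>0 .
\]

\medskip
The claim shows that $\deg p_\zeta=m-k$. So the Ehrhart series of $P^\sigma$ has a pole at $\zeta^{-1}$ of order $m-k+1>m-b$. The determinant $\prod_j(1-z^{\ell_j})$ vanishes there only to order $m-b$. Hence $H^*[z](\sigma)$ has a pole.
\end{proof}

\subsection{Interpolation on orbits of the symmetric group}

Translate $\Pi_n$ so that its vertices are the permutations of $(0,1,\dots,n-1)$. The next lemma replaces the bound $2d|G|$ by a constant.

\begin{lemma}\label{lem:six}
The lattice points of $6\Pi_n$ interpolate every $S_n$-orbit in $(\C^*)^n/\C^*$.
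\end{lemma}

\begin{proof}
Let $O$ be an orbit, with ideal $I$ in the ring of Laurent polynomials of degree zero. Put $D=6\binom n2$. We must show that every homogeneous Laurent polynomial of degree $D$ is congruent modulo $I^2$ to one supported on $6\Pi_n$.

In this proof, $e_1,\dots,e_n$ denote the elementary symmetric polynomials. By Artin's theorem \cite{Artin}, the monomials $x^\alpha$ with $0\le\alpha_i\le n-i$ form a basis of $\C[x_1,\dots,x_n]$ over $\C[e_1,\dots,e_n]$. So it suffices to treat the products of degree $D$ of the form
\begin{equation}\label{eq:prod}
x^\alpha\,e_n^{\,j}\,e_{k_1}\cdots e_{k_N},\qquad j\in\Z,\quad 1\le k_i\le n-1 .
\end{equation}

Suppose that $N\ge2n$. Among any $n$ integers, some nonempty subfamily has sum divisible by $n$. So $e_{k_1}\cdots e_{k_N}$ has two disjoint nonempty subproducts whose degrees are divisible by $n$. Dividing them by powers of $e_n$ gives symmetric Laurent polynomials $\varphi$ and $\psi$ of degree zero. These take constant values $\varphi_0$ and $\psi_0$ on $O$, so
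\[
\varphi\psi\equiv\varphi_0\psi+\psi_0\varphi-\varphi_0\psi_0\pmod{I^2}.
\]
This rewrites \eqref{eq:prod} in terms of products of the same form with smaller $N$. We may therefore assume that $N\le2n-1$.

The monomial $x^\alpha$ is a product of at most $n-1$ squarefree monomials. So \eqref{eq:prod} is a power of $e_n$ times a product of at most $3n$ homogeneous multilinear polynomials. Let $A\subseteq[n]$ have size $a$. If $y$ is the exponent of a squarefree monomial of degree $k$, then
\[
y(A)-\frac an\,y([n])\le\min(a,k)-\frac{ak}n\le\frac{a(n-a)}n .
\]
For a power of $e_n$ the left side is $0$. Hence every exponent $y$ in \eqref{eq:prod} satisfies $y([n])=D$ and
\[
y(A)-\frac an D\le3a(n-a)\qquad\text{for all }A .
\]
These are exactly the conditions that define $6\Pi_n$.
\end{proof}

\begin{proposition}\label{prop:rich}
If every edge of $P$ has length at least $6$, then every face of $P$ is rich.
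\end{proposition}

\begin{proof}
Let $F$ be given by $(B_1,\dots,B_k)$, and take $E$ to be the set of all lattice points of $F$. If $g\notin G_F$, then $F$ and $gF$ correspond to different ordered partitions with the same sequence of block sizes. Two such partitions have no common refinement, so $gF\cap F=\emptyset$.

By Section~\ref{sec:gp}, subtracting the submodular function of $6\Pi_n$ from $\rho$ leaves an integer submodular function. So $P=6\Pi_n+P'$ for a lattice polytope $P'$. It follows that $F$ contains a lattice translate of $6\Pi_{|B_1|}\times\dots\times6\Pi_{|B_k|}$.

We have $U_F=\prod_i(\C^*)^{B_i}/\C^*$. Each $G_F$-orbit lies in a product $O_1\times\dots\times O_k$, where $O_i$ is an orbit of the symmetric group of $B_i$. Let $I$ be the ideal of the $G_F$-orbit, and let $I_i$ be the ideal of $O_i$ in the coordinate ring $R_i$ of the $i$-th factor. Then $\C[M_F]/I^2$ is a quotient of $\bigotimes_iR_i/I_i^2$. Applying Lemma~\ref{lem:six} to each factor shows that $E$ interpolates the orbit.
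\end{proof}

\subsection{Stapledon's conjecture}

\begin{proof}[Proof of Theorem~\ref{thm:perm}]
If (C) holds, then $P$ is unobstructed by Lemma~\ref{lem:C}, so $H^*[z]$ is a polynomial by Proposition~\ref{prop:cyclic}. The converse is Proposition~\ref{prop:pole}. This proves (a).

Now assume that all edges have length at least $6$. Then (C) implies (i), by Lemma~\ref{lem:C} and Propositions~\ref{prop:rich} and \ref{prop:suff}. Theorem~\ref{thm:sta} gives (i)$\Rightarrow$(ii)$\Rightarrow$(iii), and part (a) gives (iii)$\Rightarrow$(C).
\end{proof}

We do not know whether the constant $6$ in Theorem~\ref{thm:perm}(b) can be lowered to $1$, or whether the bound in Theorem~\ref{thm:criterion} can be made polynomial in the dimension.

\end{document}
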